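\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,mathrsfs,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sS}{\mathscr S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The partition function up to and at the critical temperature]{On the partition function of multi-species spherical spin glasses up to and at the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

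\begin{abstract}
We find the limit law of the normalized partition function $Z_{N,\beta}/\E Z_{N,\beta}$ of the multi-species spherical mixed $p$-spin models without external field, for every mixture and every $\beta$. Below the critical inverse-temperature $\beta_c$ the limit is log-normal with mean one, also when the second moment method fails. If the $2$-spin part of the model is not critical at $\beta_c$, then in a window of width $N^{-1/2}$ around $\beta_c$ the log-normal variable is multiplied by an explicit Gaussian orthant probability. In the remaining cases the limit is zero. In particular, $Z_{N,\beta_c}/\E Z_{N,\beta_c}\to1/2$ for the pure spherical $p$-spin models with $p\ge3$. The proof uses neither convexity of the mixture nor the Parisi formula.
\end{abstract}
\maketitle

\section{Introduction}

In a mixed $p$-spin model without external field, the partition function $Z_{N,\beta}$ grows at the same exponential rate as its mean precisely when $\beta\le\beta_c$. A second moment computation shows this for $\beta$ up to an explicit value $\beta_m$. Subag \cite{Subag} determined which multi-species spherical models have $\beta_m=\beta_c$, under a positivity assumption on the mixture. For many models, including all pure models of degree at least three, the inequality $\beta_m<\beta_c$ is strict.

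What a second moment argument ultimately aims at is a comparison of $Z_{N,\beta}$ with its mean up to constants. In this paper we ask for the limit of
\[
L_{N,\beta}:=Z_{N,\beta}/\E Z_{N,\beta}
\]
itself. We find it for all mixtures and all temperatures, including the range $\beta_m<\beta<\beta_c$ and the critical point.

\subsection{Definition of the model}

Let $\sS$ be a finite set of species. Let $(I_s)_{s\in\sS}$ be a partition of $\{1,\dots,N\}$ with $N_s=|I_s|$ and $\lambda_N(s):=N_s/N\to\lambda(s)>0$. For $\sigma,\sigma'\in\R^N$ put
\[
R(\sigma,\sigma')=(R_s(\sigma,\sigma'))_{s\in\sS},\qquad R_s(\sigma,\sigma')=\frac1{N_s}\sum_{i\in I_s}\sigma_i\sigma_i'.
\]
The configuration space is the product of spheres $S_N=\{\sigma:R(\sigma,\sigma)\equiv1\}$, and $\mu$ is the uniform probability measure on it. Operations and inequalities between elements of $\R^\sS$ are elementwise. A \emph{mixture} is a non-zero power series
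\[
\xi(r)=\sum_{p\in\mathbb Z_+^\sS,\ |p|\ge2}\Delta_p^2\prod_{s\in\sS}r(s)^{p(s)},\qquad |p|=\sum_sp(s),
\]
which converges at $r\equiv1+\eps$ for some $\eps>0$. The Hamiltonian $H_N$ is the centered Gaussian field on $S_N$ with covariance $N\xi(R(\sigma,\sigma'))$. It is the sum of two independent fields: the $2$-spin part $H_N^{(2)}$, whose mixture $\xi^{(2)}$ consists of the terms with $|p|=2$, and the rest. We set
\[
Z_{N,\beta}=\int e^{\beta H_N}d\mu,\qquad
\beta_c=\sup\Big\{\beta\ge0:\ \lim_{N\to\infty}\frac1N\E\log Z_{N,\beta}=\frac12\beta^2\xi(1)\Big\}.
\]
Finally, with $\Lambda={\rm diag}(\lambda(s))$, let
\[
A=\Lambda^{-1/2}\nabla^2\xi(0)\Lambda^{-1/2},\qquad \beta_2=\|A\|_{\rm op}^{-1/2}\in(0,\infty],\qquad v(\beta)=-\tfrac12\log\det(1-\beta^2A)\quad(\beta<\beta_2).
\]

\subsection{The second moment method}

The exponential rate of $\E L_{N,\beta}^2$ is the maximum over $[0,1)^\sS$ of
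\[
f_\beta(r)=\beta^2\xi(r)+\frac12\sum_s\lambda(s)\log(1-r(s)^2),
\]
and $\beta_m$ is the largest $\beta$ for which this maximum is zero. The main theorem of \cite{Subag} assumes that $\xi>0$ on $[0,1]^\sS\setminus\{0\}$. It states that $\beta_m=\beta_c$ if and only if $\nabla^2f_{\beta_m}(0)$ is singular, that is, $\beta_m=\beta_2$.

On the exponential scale these models are now understood. For one species, $\beta_c$ was derived from the Parisi formula by Talagrand \cite{Tal}. The multi-species free energy was computed by Bates and Sohn \cite{BS} for convex $\xi$ and by Chen and Mourrat \cite{CM} for all $\xi$. Chen, Issa and Mourrat \cite{CIM} identified the latter formula with that of Crisanti and Sommers.

Less is known at constant order. Log-normal fluctuations go back to Aizenman, Lebowitz and Ruelle \cite{ALR} for the SK model, and were proved for the spherical SK model and its bipartite version by Baik and Lee \cite{BL1,BL2}. For single-species mixtures in the strictly replica symmetric regime, $Z_{N,\beta}$ was compared with its $2$-spin part by Huang, Montanari and Pham \cite{HMP1,HMP2} and by Huang, Mohanty, Rajaraman and Wu \cite{HMRW}. These works use a truncation of the second moment due to Huang and Sellke \cite{HS}. The related detection threshold in spiked tensor models was located in \cite{Chen,JLM}.

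At the critical point there are precise results for $2$-spin models, where $\beta_c=\beta_2$; see Landon \cite{Lan} and Du and Huang \cite{DH}. For the random energy model, whose transition is discontinuous, $L_{N,\beta_c}\to1/2$ \cite{BKL}. We know of no earlier result on the limit of $L_{N,\beta_c}$ for a spherical model with $\beta_c<\beta_2$, even with one species.

\subsection{Main results}

For $r\in[0,1)^\sS$ define
\[
\cI(r)=-\sum_s\lambda(s)\big(\log(1-r(s))+r(s)\big).
\]
We first locate the critical point and remove the positivity assumption from the theorem of \cite{Subag}.

\begin{thm}\label{thm:bc}
For any mixture,
\begin{equation}\label{eq:bc}
\beta_c^2=\inf\big\{\cI(r)/\xi(r):\ r\in[0,1)^\sS,\ \xi(r)>0\big\}.
\end{equation}
Moreover, $\beta_m\le\beta_c\le\beta_2$, and $\beta_m=\beta_c$ if and only if $\beta_m=\beta_2$.
\end{thm}

Formula \eqref{eq:bc} can also be deduced from \cite{CM,CIM}, by linearizing the Crisanti--Sommers functional at the replica symmetric point. We include it because it is a by-product of our estimates and is needed for the main theorem.

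Let $\cZ=\{r\in[0,1)^\sS:\beta_c^2\xi(r)=\cI(r)\}$. We will see that $\cZ$ is finite, and that $\cZ\ne\{0\}$ when $\beta_c<\beta_2$. Let $(G_r)_{r\in\cZ}$ be the centered Gaussian vector with
\begin{equation}\label{eq:cov}
\E G_rG_{r'}=\cI(a)-\frac12\sum_s\lambda(s)a(s)^2\,\frac{1-b(s)}{1-a(s)},\qquad a=r\wedge r',\quad b=r\vee r'.
\end{equation}
That this is a covariance is part of the proof. For $u\in\R$ set
\[
\pi(u)=\P\Big(G_r+\frac u2\cI(r)<0\ \text{ for all }r\in\cZ\setminus\{0\}\Big).
\]
The covariances \eqref{eq:cov} are non-negative, and $\Var G_r>0$ for $r\ne0$. Hence $\pi$ is continuous, and it is positive by Slepian's inequality. For $\beta<\beta_2$, let $\cN_\beta$ be a Gaussian variable with mean $-v(\beta)/2$ and variance $v(\beta)$. The following is our main result.

\begin{thm}\label{thm:main}
Let $\xi$ be any mixture.
\begin{enumerate}
\item If $\beta<\beta_c$, then
\[
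\frac{Z_{N,\beta}}{\E[Z_{N,\beta}\,|\,H_N^{(2)}]}\to1\ \text{ in probability},\qquad L_{N,\beta}\to e^{\cN_\beta}\ \text{ in law}.
\]
\item Suppose that $\beta_c<\beta_2$ and $N_s=\lambda(s)N+o(\sqrt N)$ for all $s$. If $\beta_N^2=\beta_c^2(1+u/\sqrt N)$ with $u\in\R$, then
\[
\frac{Z_{N,\beta_N}}{\E[Z_{N,\beta_N}\,|\,H_N^{(2)}]}\to\pi(u)\in(0,1)\ \text{ in probability},\qquad L_{N,\beta_N}\to\pi(u)e^{\cN_{\beta_c}}\ \text{ in law}.
\]
\item If $\beta_N\to\beta_c=\beta_2$, or if $\beta_N=\beta>\beta_c$, then $L_{N,\beta_N}\to0$ in probability.
\end{enumerate}
\end{thm}

Thus $L_{N,\beta}$ is uniformly integrable exactly when $\beta<\beta_c$. The matrix that appears in \cite{Subag}, evaluated at $\beta_c$ instead of $\beta_m$, decides whether $Z_{N,\beta_c}$ is of the order of its mean. The condition on $N_s$ in (2) only fixes the center of the window, and it is void for one species. We do not study the rate of convergence in (3).

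\begin{cor}\label{cor:pure}
If $\xi$ is a monomial of degree at least $3$, then $\cZ=\{0,r\}$ for one point $r\neq0$. With $N_s$ and $\beta_N$ as in Theorem \ref{thm:main}(2),
\[
L_{N,\beta_N}\to\P\Big(G_r<-\frac u2\cI(r)\Big)\ \text{ in probability},\qquad \Var G_r=\sum_s\lambda(s)\sum_{k\ge3}\frac{r(s)^k}k .
\]
In particular, $Z_{N,\beta_c}/\E Z_{N,\beta_c}\to1/2$.
\end{cor}

The proofs go through a planted model with side information. From now on we absorb the inverse-temperature in $\xi$. For $z=(t,h)\in\R\times\R^\sS$ let
\[
\ell_h(r)=\sum_s\lambda_N(s)h(s)r(s),\qquad \xi_z(r)=t\xi(r)+\ell_h(r).
\]
Take independently a point $x$ with law $\mu$, standard Brownian motions $b_1,\dots,b_N$, and a field-valued Brownian motion $(H_t)_{t\ge0}$ such that $H_t$ has the law of $\sqrt tH_N$. For $z\ge0$, let $\cF_z$ be generated by the observations $H_{t'}+Nt'\xi(R(\cdot,x))$ for $t'\le t$, and $b_i(a)+ax_i$ for $i\in I_s$ and $a\le h(s)$. Define
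\[
Y_z(\sigma)=H_t(\sigma)+\sum_s\sum_{i\in I_s}b_i(h(s))\sigma_i+N\xi_z(R(\sigma,x)),
\]
\[
X(z)=\log\int e^{Y_z-N\xi_z(1)/2}d\mu,\qquad D(z)=\frac1N\E X(z).
\]
Let $\la\cdot\ra_z$ denote the average over independent samples $\sigma=\sigma^1,\sigma^2,\dots$ from the probability measure proportional to $e^{Y_z}d\mu$. Let $\cI_N$ be $\cI$ with $\lambda_N$ in place of $\lambda$, and let $\gamma_N=\max(\xi-\cI_N)\ge0$. With $\psi(a)=\frac12(a-\log(1+a))$, put
\begin{equation}\label{eq:Psi}
\Psi_\tau(h)=\tau\sum_s\lambda_N(s)\psi\big(h(s)/\tau\big)=\frac12\max_r\big(\ell_h(r)-\tau\cI_N(r)\big),\qquad \tau>0,\ h\ge0.
\end{equation}
The maximum is attained at $r=h/(h+\tau)$.

\begin{prop}\label{prop:bounds}
For all $z\ge0$ and $r\in[0,1)^\sS$, we have $D(z)\ge\frac12(\xi_z(r)-\cI_N(r))$. There is a constant $C$ such that, for large $N$, all $\tau\in[N^{-1/2},1]$ and all $h\in[0,1]^\sS$,
\[
D(1-\tau,h)\le\Psi_\tau(h)+\frac{\gamma_N}2+CN^{-2/3}\tau^{-1/3}.
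\]
\end{prop}

To leading order, bounds of this type are known in tensor inference \cite{LMLKZ,CMX}. Our use of convexity and of contact points follows the Hamilton--Jacobi approach of \cite{CMX,Mou}. What matters here is the error term, which is $o(N^{-1/2})$ as soon as $\tau\gg N^{-1/2}$.

Parts (1) and (2) of Theorem \ref{thm:main} correspond to the following two regimes. In both of them $\beta_2>1$, and we write $t_N=1+u/\sqrt N$.
\begin{itemize}
\item[(S)] $\beta_c>1$. Here we set $u=0$ and $\pi=1$.
\item[(C)] $\beta_c=1<\beta_2$ and $N_s=\lambda(s)N+o(\sqrt N)$. Here $u\in\R$ and $\pi=\pi(u)$.
\end{itemize}

\begin{prop}\label{prop:dich}
Assume {\rm(S)} or {\rm(C)} and let $z=(t_N,0)$. There are events $\Omega_N$, determined by $x$ and $H_{t_N}$, such that in probability
\begin{enumerate}
\item[(a)] $\P(\Omega_N\,|\,H_{t_N})\to\pi$;
\item[(b)] $e^{-X(z)}\one_{\Omega_N^c}\to0$;
\item[(c)] $\big\la\one\{\xi(R(\sigma,x))>\delta\}\big\ra_z\one_{\Omega_N}\to0$ for every $\delta>0$.
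\end{enumerate}
\end{prop}

The picture behind this is the following. Each $r\in\cZ\setminus\{0\}$ corresponds to a state around $x$ whose weight is $\exp(\sqrt N(G_r+\frac u2\cI(r)))$, and $\Omega_N$ is the event that all these weights are small.

Section \ref{sec:main} derives the main results from the two propositions. These are proved in Sections \ref{sec:bounds} and \ref{sec:dich}.

\section{Proof of the main results assuming Propositions \ref{prop:bounds} and \ref{prop:dich}}\label{sec:main}

\subsection{Standard facts about the planted model}

Let $\P_0$ be the law of the observations with the terms containing $x$ removed. By the Cameron--Martin formula, $e^{X(z)}$ is the density of $\P$ with respect to $\P_0$ on $\cF_z$, and $\la\cdot\ra_z$ is the conditional law of $x$ given $\cF_z$. Under $\P_0$, $e^{X(t,0)}$ is a martingale in $t$ with the law of $L_{N,\sqrt t}$.

Given $\cF_z$, the points $\sigma^0:=x,\sigma^1,\sigma^2,\dots$ are i.i.d. This is the Nishimori identity. We write $R^{ij}=R(\sigma^i,\sigma^j)$. Since $\E e^{X(z)-X(z')}=1$ for $z\le z'$, and $X(0)=0$,
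\begin{equation}\label{eq:mono}
\P\big(X(z')\le X(z)-a\big)\le e^{-a},\qquad \P(X(z)\le-a)\le e^{-a}.
\end{equation}
Given $x$, the variable $X(z)$ is a $\sqrt{N\xi_z(1)}$-Lipschitz function of independent standard Gaussians. By rotation invariance, its conditional law does not depend on $x$. Gaussian concentration and the Poincar\'e inequality therefore apply to it, and to its increments.

Along a ray $z+\alpha w$ with $w\ge0$, It\^o's formula gives
\begin{equation}\label{eq:ito}
dX=d\mathsf M+\tfrac12d[\mathsf M],\qquad d[\mathsf M]=N\la\xi_w(R^{12})\ra\,d\alpha,
\end{equation}
where $\mathsf M$ is a martingale. For any direction $w$, writing $k_{ij}=\xi_w(R^{ij})$, Gaussian integration by parts and the Nishimori identity give
\begin{equation}\label{eq:der}
\partial_wD=\frac12\E\la k_{12}\ra,\qquad \partial_w^2D=\frac N2\E\la k_{12}^2-2k_{12}k_{13}+k_{12}k_{34}\ra\ge0.
\end{equation}
The last bracket equals $\frac14\la(k_{12}-k_{13}-k_{42}+k_{43})^2\ra$, which explains the sign. Thus $D$ is convex. Formulas \eqref{eq:der} remain valid if $\mu$ is replaced by any probability measure on $S_N$.

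We will also integrate by parts on the spheres. For a fixed $\sigma'$, let $V$ be the tangent vector field that equals $\sigma'-R_s(\sigma,\sigma')\sigma$ on $I_s$ and vanishes on the other coordinates. Then, for any $y\in\R^N$,
\begin{equation}\label{eq:V}
{\rm div}\,V=-(N_s-1)R_s(\sigma,\sigma'),\qquad V\cdot\nabla_\sigma R_s(\sigma,y)=R_s(\sigma',y)-R_s(\sigma,\sigma')R_s(\sigma,y).
\end{equation}

\subsection{Proof of Theorem \ref{thm:bc}}

Write $X=X(1,0)$. To prove \eqref{eq:bc}, it suffices to show that $\E_0X=o(N)$ if $\xi\le\cI$, and that $\limsup\E_0X/N<0$ otherwise.

If $\xi\le\cI$, then $\gamma_N\to0$. Proposition \ref{prop:bounds} with $\tau=N^{-1/2}$, together with $0\le\partial_tD\le\xi(1)/2$, gives $D(1,0)\to0$. Hence, for any $\eps>0$ and large $N$,
\[
\P_0(X\ge-\eps N)\ge\E\big[e^{-X};\,|X|\le\eps N\big]\ge\tfrac12e^{-\eps N}.
\]
Concentration under $\P_0$ yields $\E_0X\ge-(\eps+C\sqrt\eps)N$, while $\E_0X\le0$ by Jensen's inequality.

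If $\xi(r)>\cI(r)$ for some $r$, then $D(1,0)\ge2c>0$ for large $N$. Thus $\P(X\le cN)\le e^{-2c'N}$ for some $c'>0$, and
\begin{equation}\label{eq:super}
\P_0(X\ge-c'N)\le e^{c'N}\P(X\le cN)+\P_0(X>cN)\le e^{-c'N}+e^{-cN}.
\end{equation}
By concentration, $\limsup\E_0X/N\le-c'$. This proves \eqref{eq:bc}.

The matrix $A$ has non-negative entries, so $\|A\|_{\rm op}$ is an eigenvalue with a non-negative eigenvector. Letting $r\to0$ in the corresponding direction in \eqref{eq:bc} gives $\beta_c\le\beta_2$. Next we observe that
\begin{equation}\label{eq:open}
\beta<\beta_2\ \text{ and }\ \beta^2\xi<\cI\text{ on }[0,1)^\sS\setminus\{0\}\quad\Longrightarrow\quad\beta<\beta_c.
\end{equation}
Indeed, in this situation $\cI(r)-\beta^2\xi(r)\ge c|r|^2\ge c'\xi(r)$. Since
\[
f_\beta(r)=\beta^2\xi(r)-\cI(r)+\sum_s\lambda(s)\Big(\frac{r(s)^3}3+\frac{r(s)^5}5+\cdots\Big),
\]
we have $\beta_m^2\xi<\cI$ away from the origin. Hence $\beta_m\le\beta_c$, and by \eqref{eq:open} the inequality is strict unless $\beta_m=\beta_2$. \qed

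\medskip
Note that \eqref{eq:open} also shows that $\cZ\neq\{0\}$, and so $\pi(u)<1$, when $\beta_c<\beta_2$.

\subsection{Proof of Theorem \ref{thm:main}}

Assume (S) or (C) and put $v=v(1)$. Under $\mu\otimes\mu$, the vector $\sqrt NR$ converges in law to $N(0,\Lambda^{-1})$. Its density at $y$ is at most $C\exp(-\sum_s(N_s-3)y(s)^2/2N)$. Since $\beta_2>1$, there are $\delta,c>0$ such that, for large $N$,
\begin{equation}\label{eq:quadbd}
t_N\xi(r)\le\frac{1-c}2\sum_s\lambda(s)r(s)^2\qquad\text{if }r\in[-1,1]^\sS\text{ and }\xi(r)\le\delta.
\end{equation}
For the mixture $\xi^{(2)}$ this holds without the condition $\xi(r)\le\delta$. Let
\[
\theta_K(r)=e^{Nt_N\xi(r)}\one\{|r|\le K/\sqrt N\}.
\]
By dominated convergence, $\int\theta_K(R)\,d\mu^{\otimes2}$ converges to a constant $c_K$, with $c_K\uparrow e^v$ as $K\to\infty$, and
\begin{equation}\label{eq:mid}
\lim_{K\to\infty}\limsup_{N\to\infty}\int e^{Nt_N\xi(R)}\one\big\{\xi(R)\le\delta,\ |R|>K/\sqrt N\big\}\,d\mu^{\otimes2}=0.
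\end{equation}

Write $H=H_{t_N}$, and let $\la\cdot\ra_H$ be the Gibbs average for $H$ alone. Define
\[
L=\int e^{H-Nt_N\xi(1)/2}d\mu,\qquad L^x=L\,\big\la e^{Nt_N\xi(R(\sigma,x))}\big\ra_H=e^{X(t_N,0)}.
\]
Let $L_2$ and $L_2^x$ be the same quantities for the $2$-spin part of $H$ and the mixture $\xi^{(2)}$. Since $L_2$ is the conditional expectation of $L$ given that part, parts (1) and (2) of the theorem follow from the next lemma and the convergence $L/L_2\to\pi$.

\begin{lem}\label{lem:quad}
$L_2$ is bounded in $L^2$ and converges in law to $e^{\cN_1}$.
\end{lem}

\begin{proof}
We use the characteristic function method of El Alaoui, Krzakala and Jordan \cite{EKJ}. In this proof $\xi=\xi^{(2)}$ and $X=X(t,0)$ with $t\le t_N$. By \eqref{eq:quadbd}, $\E_0e^{2X}\le C$ and
\[
\E\la|R^{12}|^3\ra\le\big(\E_0e^{2X}\la|R^{12}|^6\ra\big)^{1/2}=\Big(\int|R|^6e^{Nt\xi(R)}d\mu^{\otimes2}\Big)^{1/2}\le CN^{-3/2}.
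\]
Let $\phi=e^{i\omega X}$ with $\omega\in\R$. In $\E\la\phi R^{01}_sR^{01}_{s'}\ra$, integrate by parts in $x$ along the vector field \eqref{eq:V} that points towards $\sigma^1$. This gives
\begin{align*}
(N_s-1)\E\la\phi R_s^{01}R_{s'}^{01}\ra={}&\E\Big\la\phi\big(\one_{s=s'}+NtR_{s'}^{01}\partial_s\xi(R^{01})\big)\big(1-(R_s^{01})^2\big)\Big\ra\\
&+(i\omega-1)Nt\,\E\Big\la\phi R_{s'}^{01}\partial_s\xi(R^{02})\big(R_s^{12}-R_s^{01}R_s^{02}\big)\Big\ra.
\end{align*}
Since $\nabla\xi$ is linear, the terms of degree three or more in the overlaps are $O(N^{-1/2})$. Therefore, uniformly in $t$,
\[
N\E\la\phi R^{01}(R^{01})^\top\ra=(\Lambda-t\nabla^2\xi(0))^{-1}\E\phi+o(1).
\]
By \eqref{eq:ito} and the Nishimori identity,
\[
\frac d{dt}\E\phi=\frac{i\omega-\omega^2}2N\E\la\phi\,\xi(R^{01})\ra=\frac{i\omega-\omega^2}4\tr\big(A(1-tA)^{-1}\big)\E\phi+o(1).
\]
Hence $X(t_N,0)$ converges in law under $\P$ to $N(v/2,v)$. Multiplying this law by $e^{-X}$ gives the probability measure $N(-v/2,v)$, which is therefore the limit under $\P_0$.
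\end{proof}

We now compare $L^x$ with $L$. Let $L^x_K=L\la\theta_K(R(\sigma,x))\ra_H$. The contribution of $\{\xi(R(\sigma,x))\le\delta\}$ to $L^x$ has bounded mean. By Proposition \ref{prop:dich}(c), $L^x\one_{\Omega_N}$ is thus tight, and on $\Omega_N$ the remaining contribution tends to zero. Together with \eqref{eq:mid}, this shows that
\begin{equation}\label{eq:LK}
(L^x-L_K^x)\one_{\Omega_N}\to0\quad\text{in probability, as }N\to\infty\text{ and then }K\to\infty.
\end{equation}
We have $\P(L^x<\eps)\le\eps$ and $L_K^x\le C_KL$. Hence $\limsup_N\P(\Omega_N\cap\{L<a\})\to0$ as $a\to0$. By Proposition \ref{prop:dich}(a), this probability equals $\pi\P(L<a)+o(1)$. So $1/L$ is tight, and so is $L$, since $\E L=1$.

By the change of measure, the Nishimori identity and Proposition \ref{prop:dich}(b), for any fixed $M$,
\[
\E\Big[L\,\big\la\one\{|R^{12}|>K/\sqrt N\}\big\ra_H;\ L\le M\Big]=\E\Big[\frac{L^x-L_K^x}{L^x};\ L^x\le M\Big]\le\E\Big[\frac{L^x-L_K^x}{L^x};\ \Omega_N\Big]+o(1).
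\]
By \eqref{eq:LK} the right-hand side vanishes in the double limit. Thus $R^{12}\to0$ under $\E\la\cdot\ra_H$.

The point $x$ is uniform and independent of $H$. If $R(\sigma^1,\sigma^2)\to0$, then $\sqrt NR(\sigma^1,x)$ and $\sqrt NR(\sigma^2,x)$ converge to independent Gaussian vectors. So the first two moments of $\la\theta_K(R(\sigma,x))\ra_H$ converge to $c_K$ and $c_K^2$, and this variable converges to $c_K$ in probability. The same argument applies to $L_2$, with $\Omega_N$ the whole space. We obtain that $1/L_2$ is tight and that
\begin{equation}\label{eq:shift}
(L^x-e^vL)\one_{\Omega_N}\to0,\qquad L_2^x-e^vL_2\to0,\qquad \tilde L^x\ge e^vL-o_\P(1).
\end{equation}
Here $\tilde L^x:=L\la e^{Nt_N\xi^{(2)}(R(\sigma,x))}\ra_H$, and the last bound follows by restricting the average to $|R(\sigma,x)|\le K/\sqrt N$.

Pass to a subsequence along which $(L,L_2)$ converges in law to some $(l,l_2)\in(0,\infty)^2$, and let $\varrho=l/l_2$. By the Cameron--Martin formula, tilting the law of $(L,L_2)$ by $L$ gives the law of $(L^x,L_2^x)$, and tilting it by $L_2$ gives the law of $(\tilde L^x,L_2^x)$. Let $\phi(y)=\tanh(y-\pi)$, and let $\chi$ be continuous with compact support in $[0,\infty)$. By \eqref{eq:shift} and Proposition \ref{prop:dich}(a),(b),
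\[
\E\big[L\chi(L)\phi(L/L_2)\big]=\E\big[\chi(L^x)\phi(L^x/L_2^x)\big]=\pi\,\E\big[\chi(e^vL)\phi(L/L_2)\big]+o(1).
\]
Letting $N\to\infty$ and $\chi\uparrow1$ gives $\E[l\phi(\varrho)]=\pi\E\phi(\varrho)$. Since $\phi$ is increasing and $L_2$ is uniformly integrable,
\[
\E[l_2\phi(\varrho)]=\lim\E\phi(\tilde L^x/L_2^x)\ge\E\phi(\varrho).
\]
Hence $\E[l_2(\varrho-\pi)\tanh(\varrho-\pi)]\le0$, which forces $\varrho=\pi$ almost surely. This proves (1) and (2).

For $\beta>\beta_c$, part (3) follows from \eqref{eq:super}. If $\beta_N\to\beta_c=\beta_2$, then for any $\beta<\beta_c$ the martingale property and part (1) give
\[
\limsup_N\E\sqrt{L_{N,\beta_N}}\le\lim_N\E\sqrt{L_{N,\beta}}=e^{-v(\beta)/8}.
\]
The right-hand side tends to zero as $\beta\uparrow\beta_2$. \qed

\subsection{Proof of Corollary \ref{cor:pure}}

Here $A=0$, so $\beta_2=\infty$ and $v=0$. A non-zero point of $\cZ$ minimizes $\cI/\xi$, so it is positive exactly on the species that appear in $\xi$. On those species, $\log\cI-\log\xi$ is a strictly convex function of $\log r$. The minimizer is therefore unique, and Theorem \ref{thm:main}(2) applies. \qed

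\section{Proof of Proposition \ref{prop:bounds}}\label{sec:bounds}

At a point $z$, define
\[
m=\la\sigma\ra,\qquad Q=R(m,m)=\la R^{12}\ra,\qquad q=\E Q,\qquad T=\E\la|R^{12}-Q|^2\ra.
\]
By \eqref{eq:der}, $\partial_{h(s)}D=\lambda_N(s)q(s)/2\ge0$. We need three auxiliary results. The first concerns the model with $t=0$.

\begin{lem}\label{lem:t0}
We have $0\le D(0,h)-\Psi_1(h)\le\sum_sh(s)/2N$ and $\E\la\xi(R^{12})\ra_{(0,h)}\ge\xi(q(0,h))$. Every $r\in[0,1)^\sS$ is equal to $q(0,h)$ for some $h$.
\end{lem}

The second bounds the thermal fluctuations of the overlap.

\begin{lem}\label{lem:thermal}
If $k\in\{1,2\}^\sS$ and $w=(0,k)$, then $T\le\frac CN\big(\partial_w^2D+\max_sh(s)^{-1}\big)$.
\end{lem}

The third is the main estimate. It bounds the total fluctuations at points where $D$ is touched from above by a paraboloid.

\begin{lem}\label{lem:var}
Let $\tau\in[N^{-1/2},1]$ and $\eta=(\tau/N)^{1/3}$. Let $z=(1-\tau,h)$ with $8\eta\le h\le C_0$, and suppose that
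\[
D(1-\tau,h')\le D(z)+\tfrac12\ell_{h'-h}(q(z))+C_0|h'-h|^2/\tau\qquad\text{for }|h'-h|_\infty\le8\eta.
\]
Then $\E\la|R^{12}-q(z)|^2\ra_z\le C\eta^2/\tau^2$, where $C$ does not depend on $N$, $\tau$ or $h$.
\end{lem}

We first deduce the proposition from these lemmas. Given $r$, choose $h_0$ with $q(0,h_0)=r$. The convex function $D$ lies above its tangent plane at $(0,h_0)$. By Lemma \ref{lem:t0} and \eqref{eq:Psi},
\[
D(t,h)\ge\Psi_1(h_0)+\tfrac t2\xi(r)+\tfrac12\ell_{h-h_0}(r)\ge\tfrac12\big(\xi_z(r)-\cI_N(r)\big).
\]

For the upper bound, fix $h_*\ge10$ so large that $\cI_N(r)\ge\xi(1)$ whenever $r(s)\ge h_*/(1+h_*)$ for some $s$. With $\eta=(\tau/N)^{1/3}\le\tau$, define
\[
\tilde\Psi_\tau(h)=\Psi_\tau(h)+\frac1\tau\sum_s\big(10\eta-h(s)\big)_+^2,\qquad
\varphi(\tau)=\max_{h\in[0,2h_*]^\sS}\big(D(1-\tau,h)-\tilde\Psi_\tau(h)\big).
\]
Lemma \ref{lem:t0} gives $\varphi(1)\le C/N$. The function $\varphi$ is Lipschitz on $[N^{-1/2},1]$. At a point of differentiability, for any maximizer $h$ and with $r=h/(h+\tau)$,
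\begin{equation}\label{eq:env}
-\varphi'(\tau)=\partial_tD+\partial_\tau\tilde\Psi_\tau\le\tfrac12\E\la\xi(R^{12})\ra-\tfrac12\cI_N(r)+C\eta^2/\tau^2.
\end{equation}
We claim that the right-hand side is at most $\gamma_N/2+C\eta^2/\tau^2$. If $h(s)\ge h_*\tau$ for some $s$, this follows from the choice of $h_*$. So assume that $h<h_*\tau$.

If $h(s)<8\eta$, then
\[
\partial_{h(s)}\tilde\Psi_\tau\le\frac{h(s)}{2\tau}-\frac{2(10\eta-h(s))}\tau<0\le\partial_{h(s)}D,
\]
which is impossible at a maximizer. Hence $h\ge8\eta$, and the cube $|h'-h|_\infty\le8\eta$ lies in $[0,2h_*]^\sS$. The first order condition gives $q\le r$. The gradient of $\tilde\Psi_\tau$ is $C/\tau$-Lipschitz, so Lemma \ref{lem:var} applies. By Taylor's formula around $q=\E\la R^{12}\ra$,
\[
\E\la\xi(R^{12})\ra\le\xi(q)+C\eta^2/\tau^2\le\xi(r)+C\eta^2/\tau^2\le\cI_N(r)+\gamma_N+C\eta^2/\tau^2.
\]
This proves the claim. Since $\eta^2/\tau^2=N^{-2/3}\tau^{-4/3}$, integration gives $\varphi(\tau)\le\gamma_N/2+CN^{-2/3}\tau^{-1/3}$. Finally, $\tilde\Psi_\tau-\Psi_\tau\le C\eta^2/\tau=CN^{-2/3}\tau^{-1/3}$. It remains to prove the three lemmas.

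\subsection{Proof of Lemma \ref{lem:t0}}

At $t=0$ the species are independent, so we consider one of them. Write $n=N_s$ and $a=h(s)$, and let $y=ax+b(a)\in\R^n$ be the observation. Let $d(a)$ be its relative entropy with respect to $\P_0$. Then $d$ is convex and $d'=nq/2$.

The conditional mean $m$ estimates $x$ at least as well as $y/(1+a)$ does, so $q\ge a/(1+a)$. Hence $d\ge n\psi$. Since $q$ is continuous in $a$ and vanishes at $a=0$, it takes every value in $[0,1)$.

Now replace $x$ by a standard Gaussian vector $\rho x$, where $\rho>0$ is independent of $x$. Then $\E\rho^2=1$ and $\Var\rho\le1/n$, and the relative entropy becomes $n\psi(a)$. By the chain rule, with $I$ denoting mutual information,
\[
n\psi(a)=\E\,d(a\rho^2)-I(\rho;y)\ge d(a)-I(\rho;y\,|\,x)\ge d(a)-\tfrac12an\Var\rho\ge d(a)-\tfrac a2.
\]

It remains to show that $\E\la(R_s^{12})^k\ra\ge q^k$ for all $k\geq1$. Let $\omega=\sigma\cdot y/(\sqrt n|y|)$. Its law under $\la\cdot\ra$ is a symmetric law tilted by $e^{\kappa\omega}$ for some $\kappa\ge0$, and $Q=\la\omega\ra^2$. For even $k$, Jensen's inequality gives $\la\omega^k\ra\ge\la\omega\ra^k$. For odd $k$ the same holds, since Chebyshev's association inequality gives
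\[
\la\omega^k\ra=\big\la|\omega|^{k-1}\,|\omega|\tanh(\kappa|\omega|)\big\ra\ge\la\omega^{k-1}\ra\la\omega\ra.
\]
Hence $\la(R_s^{12})^k\ra=\|\la(\sigma/\sqrt n)^{\otimes k}\ra\|^2\ge\la\omega^k\ra^2\ge Q^k$. Taking expectations completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:thermal}}

Let $\Sigma$ be the covariance matrix of $\sigma$ under $\la\cdot\ra$, with blocks $\Sigma_{ss'}$. By \eqref{eq:der},
\[
\partial_w^2D=\frac1{2N}\sum_{s,s'}k(s)k(s')\,\E\|\Sigma_{ss'}\|_{\rm HS}^2\ge\frac1{2N}\sum_s\E\tr\Sigma_{ss}^2.
\]
Fix $s$, restrict all vectors to $I_s$, and write $\Sigma$ for $\Sigma_{ss}$. Let $n$, $a$ and $y=ax+b$ be as in the previous proof, with $b=b(a)$. We have
\begin{equation}\label{eq:T}
\la(R_s^{12}-Q(s))^2\ra=n^{-2}\big(\tr\Sigma^2+2m\cdot\Sigma m\big).
\end{equation}
It thus suffices to show that $\E\,m\cdot\Sigma m\le2\E\tr\Sigma^2+n/a$.

Since $y\cdot x=an+b\cdot x$ has variance $an$, the Nishimori identity gives
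\[
\E\,y\cdot\Sigma y=\E\Var(y\cdot x\,|\,\cF_z)\le an.
\]
The quantity $|\sigma-m|^2+2m\cdot(\sigma-m)$ does not depend on $\sigma$. Gaussian integration by parts therefore yields
\[
\E\,b\cdot\Sigma x=a\,\E\la|\sigma-m|^2\,(\sigma-m)\cdot x\ra=-2a\,\E\,m\cdot\Sigma x=-2a\,\E\,m\cdot\Sigma m.
\]
Also $\E\,x\cdot\Sigma x=\E\tr\Sigma^2+\E\,m\cdot\Sigma m$. Hence
\[
\E\,y\cdot\Sigma m=\E\,y\cdot\Sigma x=a\,\E\tr\Sigma^2-a\,\E\,m\cdot\Sigma m.
\]
By the Cauchy--Schwarz inequality, $\E\,m\cdot\Sigma m\le\E\tr\Sigma^2+(\frac na\E\,m\cdot\Sigma m)^{1/2}$, and the required bound follows. \qed

\subsection{Proof of Lemma \ref{lem:var}}

Let $\eps=\eta^2/\tau^2\le1$. The choice of $\eta$ gives $1/(N\eta\tau)=\eps$, and so $1/(N\tau)\le1/(N\eta)\le\eps$. Fix $k\in\{1,2\}^\sS$. For $|\alpha|\le2\eta$, we use the subscript $\alpha$ for quantities at the point $(1-\tau,h+\alpha k)$, where all the fields are at least $4\eta$.

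The hypothesis and the convexity of $D$ imply that $|q_\alpha-q_0|\le C\eta/\tau$, and that the second derivative of $D$ in $\alpha$ is at most $C/\tau$ at $\alpha=0$. By Lemma \ref{lem:thermal},
\begin{equation}\label{eq:Tavg}
T_0+\frac1\eta\int_{-2\eta}^{2\eta}T_\alpha\,d\alpha\le\frac C{N\tau}+\frac C{N\eta}\le C\eps.
\end{equation}
Choose $a\in[\eta,2\eta]$ with $T_a+T_{-a}\le C\eps$.

Let $(\alpha,\alpha')$ be $(-a,0)$ or $(0,a)$. We first bound the variance of $X_{\alpha'}-X_\alpha$. Write $\xi(R(\sigma,\sigma'))$ as the inner product of vectors $J(\sigma)$ and $J(\sigma')$ in a Hilbert space, and put $\Delta m=m_{\alpha'}-m_\alpha$. The Poincar\'e inequality gives
\[
\Var(X_{\alpha'}-X_\alpha)\le CN\Big(\E\|\la J\ra_{\alpha'}-\la J\ra_\alpha\|^2+\sum_s\E R_s(\Delta m,\Delta m)+\eta\Big).
\]
The three terms come from $H_t$, from the $b_i$ up to the earlier point, and from their increments between the two points. Both $m$ and $\la J\ra$ are martingales in $\alpha$. Hence $\E R(\Delta m,\Delta m)=q_{\alpha'}-q_\alpha\le C\eta/\tau$, and
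\[
\E\|\la J\ra_{\alpha'}-\la J\ra_\alpha\|^2=\E\la\xi(R^{12})\ra_{\alpha'}-\E\la\xi(R^{12})\ra_\alpha\le\E\xi(Q_{\alpha'})-\E\xi(Q_\alpha)+C\eps.
\]
The increment $Q_{\alpha'}-Q_\alpha$ has the same conditional mean given $\cF_\alpha$ as $R(\Delta m,\Delta m)$, and its square is at most $4R(\Delta m,\Delta m)$. By Taylor's formula, $\E\xi(Q_{\alpha'})-\E\xi(Q_\alpha)\le C\eta/\tau$. Altogether,
\[
\Var(X_{\alpha'}-X_\alpha)\le CN\eta/\tau.
\]

Let $S^-$ and $S^+$ be the averages of $\ell_k(Q_\alpha)$ over $\alpha\in[-a,0]$ and $\alpha\in[0,a]$. By \eqref{eq:ito}, $NaS^\pm/2$ is the corresponding increment of $X$ minus a martingale increment of variance at most $CN\eta$. Therefore
\begin{equation}\label{eq:Spm}
\E\big(S^\pm-\ell_k(q_0)\big)^2\le C\Big(\frac1{N\eta\tau}+\frac1{N\eta}+\frac{\eta^2}{\tau^2}\Big)\le C\eps.
\end{equation}

Finally, $Q_\alpha$ is almost increasing in $\alpha$. Indeed, for any $\alpha<\alpha'$,
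\[
Q_{\alpha'}-Q_\alpha\ge2R(m_{\alpha'}-m_\alpha,m_\alpha)=2\,\E\big[R(x-m_\alpha,m_\alpha)\,\big|\,\cF_{\alpha'}\big].
\]
By \eqref{eq:T}, the second moment of the right-hand side is at most $2T_\alpha$. Averaging, and using \eqref{eq:Tavg}, we get $S^--e\le\ell_k(Q_0)\le S^++e$ for a variable $e$ with $\E e^2\le C\eps$. With \eqref{eq:Spm}, this gives $\E\,\ell_k(Q_0-q_0)^2\le C\eps$. The vectors $k\in\{1,2\}^\sS$ span $\R^\sS$, so $\E|Q_0-q_0|^2\le C\eps$. Adding $T_0$ completes the proof. \qed

\section{Proof of Proposition \ref{prop:dich}}\label{sec:dich}

We work in a window of width $N^{-1/2}$. For $w=(u,y)\in\R\times[0,\infty)^\sS$, define
\[
z(w)=(1,0)+w/\sqrt N,\qquad \Phi(w)=X(z(w))/\sqrt N,
\]
and let $R_w=R(\sigma,x)$, where $\sigma$ is sampled from $\la\cdot\ra_{z(w)}$. Again we use three auxiliary results. The first describes the set $\cZ$.

\begin{lem}\label{lem:Z}
Suppose that $\beta_c=1$. Then $\cZ$ is finite and closed under $\wedge$. For $r\in\cZ$, $s\in\sS$ and $d\in[0,\infty)^\sS$,
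\begin{equation}\label{eq:crit}
\partial_s\xi(r)=\frac{\lambda(s)r(s)}{1-r(s)},\qquad d\cdot\nabla^2\xi(r)d\le\sum_s\frac{\lambda(s)d(s)^2}{(1-r(s))^2}.
\end{equation}
\end{lem}

The second says that, asymptotically, the overlap defines a supporting plane of the random function $\Phi$. It holds for every mixture.

\begin{lem}\label{lem:support}
Fix $w=(u,y)$ and $w'=(u',y')$ such that $y(s)>0$ whenever $y'(s)\ne y(s)$. Then
\[
\Phi(w')\ge\Phi(w)+\tfrac12\xi_{w'-w}(R_w)-o_\P(1).
\]
\end{lem}

The third identifies the limit of $\Phi$.

\begin{lem}\label{lem:clt}
Assume {\rm(C)}. Let $x'$ be an independent copy of $x$, and let $\Phi'(u,0)$ be defined with $x'$ in place of $x$ and the same $H_{t_N}$. Then $(\Phi(u,0),\Phi'(u,0))$ converges in law to two independent copies of
\[
M(u)=\max_{r\in\cZ}\Big(G_r+\frac u2\cI(r)\Big).
\]
\end{lem}

Let us deduce the proposition. In regime (S), Theorem \ref{thm:bc} shows that $(1+\eps)\xi\le\cI_N$ for some $\eps>0$ and all large $N$. Apply Proposition \ref{prop:bounds} to the mixture $(1+\eps)\xi$, with a small fixed $\tau$. It gives $D(t,0)=O(N^{-2/3})$ for $t\le1+\eps/2$. By \eqref{eq:mono}, $\Phi(0,0)$ and $\Phi(1,0)$ tend to zero in probability. Lemma \ref{lem:support} then gives $\xi(R_{(0,0)})\le o_\P(1)$, so we can take $\Omega_N$ to be the whole space.

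In regime (C), $G_0=0$, so $M(u)\ge0$ and $\P(M(u)=0)=\pi(u)$. Let $\Omega_N=\{\Phi(u,0)\le\eps_N\}$, and let $\Omega_N'$ be the same event for $\Phi'$. If $\eps_N\downarrow0$ slowly enough, then $\eps_N\sqrt N\to\infty$, which gives (b). By Lemma \ref{lem:clt}, we may also assume that $\P(\Omega_N)\to\pi$ and $\P(\Omega_N\cap\Omega_N')\to\pi^2$. These are the first two moments of $\P(\Omega_N|H_{t_N})$, so (a) holds.

For (c), fix $\eps>0$ and let $E_N=\{\Phi(u+\eps,0)>\eps\delta/4\}$. By Lemma \ref{lem:support} and \eqref{eq:mono}, each of the events $\{\xi(R_{(u,0)})>\delta\}$ and $\{\Phi(u,0)>\eps\delta/2\}$ is contained in $E_N$, up to probability $o(1)$. The second of them is disjoint from $\Omega_N$ for large $N$. Hence
\[
\limsup_N\P\big(\Omega_N\cap\{\xi(R_{(u,0)})>\delta\}\big)\le1-\pi(u+\eps)-\P\big(M(u)>\eps\delta/2\big).
\]
The right-hand side tends to zero as $\eps\to0$. This proves the proposition, assuming the three lemmas.

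\subsection{Proof of Lemma \ref{lem:Z}}

The set $\cZ$ is compact, and consists of the maximizers of the analytic function $g=\xi-\cI\le0$. If $r\in\cZ$ and $r(s)=0$, then $0\ge\partial_sg(r)=\partial_s\xi(r)\ge0$. So $\nabla g$ vanishes on $\cZ$, and \eqref{eq:crit} expresses the first and second order conditions. The mixed partial derivatives of $g$ are non-negative, so $g(r\wedge r')+g(r\vee r')\ge g(r)+g(r')$. Hence $\cZ$ is closed under $\wedge$.

For $U\subset\sS$, let $\cZ_U$ be the set of points of $\cZ$ whose support is exactly $U$. It is a relatively compact semianalytic set, and such a set has finitely many connected components \cite{BM}. It therefore suffices to show that $\cZ_U$ is discrete. Restrict $g$ to $\R^U$, and join $s\neq s'$ in $U$ if $\partial_s\partial_{s'}\xi$ does not vanish identically there. Then $g$ is a sum of non-positive functions, one for each connected component of this graph, and $\cZ_U$ is the corresponding product. So we may assume that the graph is connected.

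Let $r$ be a non-isolated point of $\cZ_U$. The matrix $-\nabla^2g(r)$ on $\R^U$ is positive semi-definite, singular and irreducible, and its off-diagonal entries are non-positive. By the Perron--Frobenius theorem, its kernel is spanned by a positive vector. Deleting the row and column of one species $s_0$ thus leaves an invertible matrix.

By the implicit function theorem, the solutions near $r$ of $\partial_sg=0$, $s\ne s_0$, form an analytic curve with a positive tangent vector. The zeros of $g$ on this curve accumulate at $r$, so the whole curve lies in $\cZ_U$. Hence above every non-isolated point there is a strictly larger one. This is impossible, because the non-isolated points above a given one form a compact set. \qed

\subsection{Proof of Lemma \ref{lem:support}}

We begin with a remark on couplings. Let $\mathsf g$ and $\mathsf g'$ be standard Gaussian vectors with correlation $\rho\in[0,1]$. For any Lipschitz function $f$,
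\begin{equation}\label{eq:couple}
\E\big(f(\mathsf g)-f(\mathsf g')\big)^2\le2(1-\rho)\,\E|\nabla f|^2.
\end{equation}
In the window, the squared Lipschitz constant of $X$ is $O(N)$ with respect to the normalized field $H_t/\sqrt t$, and $O(\sqrt N)$ with respect to the normalized variables $b_i$. The normalized fields at two points of the window have correlation $1-O(N^{-1/2})$. Consequently, $X(z(w))$ changes by $O(N^{1/4})$ in $L^2$ if we compute it with the normalized noise of another point of the window, or if we average it over the $b_i$.

Fix $\alpha\in(0,1)$ and let $w_\alpha=w+\alpha(w'-w)$. Write $z$, $z'$ and $z_\alpha$ for the corresponding points. We first show that
\begin{equation}\label{eq:convex}
\Phi(w_\alpha)\le(1-\alpha)\Phi(w)+\alpha\Phi(w')+o_\P(1).
\end{equation}
Let $z_*=z(-|u|-|u'|,0)$, and let $\mathcal G$ be generated by $x$ and $\cF_{z_*}$. By the Poincar\'e inequality, at each of the three points $X$ differs from $\bar X=\E[X|\mathcal G]$ by $O(N^{1/4})$ in $L^2$.

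Let $E\in\mathcal G$. Given $\cF_{z_*}$ and $E$, the later observations form a planted model whose prior is the conditional law of $x$. Let $X^E(\cdot)$ be the analogue of $X$ in this model. Bayes' formula gives, on $E$ and for $\zeta\ge z_*$,
\[
X(\zeta)=X(z_*)+\log\P(E|\cF_{z_*})+X^E(\zeta)-\log\P(E|\cF_\zeta).
\]
By \eqref{eq:der}, $\E[X^E(\zeta)\one_E]$ is convex in $\zeta$. Moreover, $-\E[\one_E\log\P(E|\cF_\zeta)]\in[0,1]$, since $0\le-p\log p\le1$ on $[0,1]$. Taking $E$ to be the event on which the bracket below is positive, we get
\[
\E\big(\bar X(z_\alpha)-(1-\alpha)\bar X(z)-\alpha\bar X(z')\big)_+\le1.
\]
This proves \eqref{eq:convex}.

Next we prove a local form of the lemma. Denote the coordinates of $z$ and $z_\alpha$ by $c_j^2$ and $\tilde c_j^2$, for $j\in\{0\}\cup\sS$. Write $\xi_z=\sum_jc_j^2\xi_j$, and write the noise at $z$ as $\sum_jc_jH^j$, where $H^j$ has covariance $N\xi_j(R)$. Let $\tilde X$ be $X(z_\alpha)$ computed with the noise $\sum_j\tilde c_jH^j$. By the remark above, $\tilde X=X(z_\alpha)+o_\P(\sqrt N)$. A direct computation shows that $\tilde X-X(z)=\log\la e^{B(\sigma)}\ra_z$, where, with $R=R(\sigma,x)$,
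\begin{align*}
B(\sigma)&=\frac N2\xi_{z_\alpha-z}(R)-\frac N2\sum_j(\tilde c_j-c_j)^2\big(\xi_j(1)-\xi_j(R)\big)+\sum_j(\tilde c_j-c_j)n_j(\sigma),\\
n_j(\sigma)&=H^j(\sigma)+Nc_j\big(\xi_j(R)-\xi_j(1)\big).
\end{align*}
For $c_j>0$, the function $n_j$ is $\cF_z$-measurable. By the Nishimori identity, $n_j(\sigma)$ has the law of $n_j(x)=H^j(x)$, so it is $O_\P(\sqrt N)$. Our assumption on $y$ gives $(\tilde c_j-c_j)^2\le C\alpha^2/\sqrt N$, with $C$ independent of $\alpha$. By Markov's inequality, $\log\la e^B\ra_z\ge B(\sigma)-O_\P(1)$ for a sample $\sigma$. Hence
\[
\Phi(w_\alpha)\ge\Phi(w)+\frac\alpha2\xi_{w'-w}(R_w)-C\alpha^2-o_\P(1).
\]
Combine this with \eqref{eq:convex}, divide by $\alpha$, and let $\alpha\to0$. \qed

\subsection{Proof of Lemma \ref{lem:clt}}

In regime (C), $\xi\le\cI$ and $\gamma_N=o(N^{-1/2})$. Proposition \ref{prop:bounds} shows that, for fixed $w$, $r\in\cZ$, $K\ge1$ and $y\ge0$,
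\begin{equation}\label{eq:window}
\E\Phi(w)\ge\tfrac12\xi_w(r)-o(1),\qquad \E\Phi(-K,y)\le\Psi_K(y)+CK^{-1/3}+o(1).
\end{equation}
Also $\Var\Phi(w)\le\xi(1)+o(1)$. We write $U\approx U'$ if $U-U'\to0$ in probability as $N\to\infty$ and then $K\to\infty$. In Steps 1 and 2, $O_\P(1)$ denotes a term that is tight in this double limit.

\smallskip
\emph{Step 1: if $y>0$, the distance from $R_w$ to $\cZ$ tends to zero in probability.} Let $w'$ be obtained from $w$ by setting $y(s)$ to zero. Lemma \ref{lem:support} and \eqref{eq:mono} show that $R_w(s)\ge-o_\P(1)$.

Next, fix $r\in[0,1)^\sS$, put $a=r/(1-r)$, and take $w'=(-K,Ka)$. Since $\Psi_K(Ka)=\frac K2(\ell_a(r)-\cI_N(r))$, Lemma \ref{lem:support} and \eqref{eq:window} give
\[
K\big(\ell_a(R_w)-\xi(R_w)\big)\le K\big(\ell_a(r)-\cI_N(r)\big)+O_\P(1).
\]
Let $K\to\infty$. Any subsequential limit in law $R$ of $R_w$ lies in $[0,1]^\sS$ and satisfies $\xi(R)\ge\cI(r)+\nabla\cI(r)\cdot(R-r)$ almost surely. Taking the supremum over rational $r$ gives $\xi(R)\ge\cI(R)$, that is, $R\in\cZ$.

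\smallskip
\emph{Step 2: reduction to finitely many variables.} For $r\in\cZ$ define
\[
w_r=\Big(-K,\ \frac{Kr}{1-r}+1\Big),\qquad G_r^K=\Phi(w_r)-\tfrac12\xi_{w_r}(r).
\]
The gradient of $\Psi_K$ is $C/K$-Lipschitz, and $\xi(r)=\cI(r)$. So by \eqref{eq:Psi}, the value of $\Psi_K$ at $Kr/(1-r)+1$ is $\frac12\xi_{w_r}(r)+O(1/K)+o(1)$. By \eqref{eq:window},
\begin{equation}\label{eq:center}
\limsup_N|\E G_r^K|\le CK^{-1/3}.
\end{equation}
Note also that $\Phi(0,0)$ is tight, as $\E\Phi(0,0)\le\E\Phi(-1,0)+\xi(1)/2$. Lemma \ref{lem:support}, applied from $w_r$ to $(0,0)$, thus gives $\xi_{w_r}(r)-\xi_{w_r}(R_{w_r})\le O_\P(1)$. On the other hand, for $r'\in\cZ\setminus\{r\}$,
\[
\xi_{w_r}(r)-\xi_{w_r}(r')=K\big(\cI(r')-\cI(r)-\nabla\cI(r)\cdot(r'-r)\big)+O(1)\ge cK-C.
\]
In view of Step 1 and the finiteness of $\cZ$,
\begin{equation}\label{eq:Rr}
R_{w_r}\approx r.
\end{equation}

Fix $w=(u,y)$ with $y>0$. For fixed $K$, apply Lemma \ref{lem:support} from $w_r$ to $w$. On the event that $r$ is the point of $\cZ$ closest to $R_{w_r}$, it gives $\Phi(w)\ge G_r^K+\frac12\xi_w(r)-o_\P(1)$. By \eqref{eq:Rr}, the probability of this event tends to one in the double limit. Applied from $w$ to $w_r$, the lemma gives the reverse inequality on the event that $r$ is the point of $\cZ$ closest to $R_w$. Hence $\Phi(w)\approx\max_r(G_r^K+\frac12\xi_w(r))$. By \eqref{eq:mono} and \eqref{eq:der}, $\E|\Phi(u,y)-\Phi(u,0)|\le C|y|+o(1)$. Letting $y\to0$, we obtain
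\begin{equation}\label{eq:max}
\Phi(u,0)\approx\max_{r\in\cZ}\Big(G_r^K+\frac u2\cI(r)\Big).
\end{equation}

By the remark following \eqref{eq:couple}, we may compute all the $G_r^K$ with the normalized field $H=H_{t_N}/\sqrt{t_N}$ and average them over the $b_i$. They then become functions of $x$ and $H$. Let $W$ be the vector formed by these variables for both $x$ and $x'$, each of them centered. By \eqref{eq:center} and \eqref{eq:max}, it remains to show that $W$ converges in law, in the double limit, to two independent copies of $(G_r)$.

\smallskip
\emph{Step 3: the overlap between two systems.} Fix $r,r'\in\cZ$ and $\rho\in[0,1)$. Let $H^\rho=\rho H+\sqrt{1-\rho^2}H'$, where $H'$ is an independent copy of $H$. Consider two planted models with independent $b_i$. The first has parameter $w_r$, field $H^\rho$ and planted point $x$. The second has parameter $w_{r'}$ and field $H$, and its planted point is either $x$ (we then set $\iota=1$) or $x'$ (we set $\iota=0$). Let $\sigma,\tilde\sigma$ be samples from the first model and $\sigma',\tilde\sigma'$ samples from the second. Let $m,m'$ be the two Gibbs means and $\hat q=R(m,m')$.

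By \eqref{eq:Rr} and the Nishimori identity,
\[
R(\sigma,x)\approx R(\sigma,\tilde\sigma)\approx r,\qquad R(\sigma',\tilde\sigma')\approx r',\qquad R(\sigma',x)\approx\iota r'.
\]
By \eqref{eq:T}, the covariance blocks of both models satisfy $\|\Sigma_{ss}\|_{\rm HS}/N\approx0$. The Gibbs variance of $R_s(\sigma,\sigma')$ is at most $(\|\Sigma_{ss}\|_{\rm op}+\|\Sigma'_{ss}\|_{\rm op})/N_s$. So the overlap between any sample from the first model and any sample from the second is $\approx\hat q$. Moreover, $|\hat q|\le\sqrt{R(m,m)R(m',m')}\approx\sqrt{rr'}$.

Let $f$ be a smooth function. Integrate by parts in $\sigma$ along the vector field \eqref{eq:V}, with the test function $f(R(\sigma,\sigma'))$, and then apply Gaussian integration by parts to $H^\rho$ and the $b_i$. With
\[
\Gamma(y)=\partial_s\xi(R(\sigma,y))\big(R_s(\sigma',y)-R_s(\sigma,\sigma')R_s(\sigma,y)\big),
\]
and noting that $\Gamma(\sigma)=0$, we obtain
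\[
\E\Big\la f(R(\sigma,\sigma'))\Big(-\lambda(s)R_s(\sigma,\sigma')+\Gamma(x)-\Gamma(\tilde\sigma)+\rho\,\Gamma(\sigma')-\rho\,\Gamma(\tilde\sigma')\Big)\Big\ra=O(K/\sqrt N).
\]
The error collects the terms that involve the fields $h=O(K/\sqrt N)$, the derivative of $f$, or the differences $t-1$ and $\lambda_N-\lambda$. Substitute the limiting overlaps and use \eqref{eq:crit}. The inner bracket becomes $-(1-r'(s))\Theta_s(\hat q)$, where
\[
\Theta_s(q)=\kappa(s)\big(q(s)-\iota r(s)r'(s)\big)-\rho\,\partial_s\xi(q),\qquad \kappa=\frac\lambda{(1-r)(1-r')}.
\]
Taking $f=\Theta_s$ shows that $\Theta(\hat q)\approx0$.

We claim that $\Theta$ has at most one zero in the box $|q|\le\sqrt{rr'}$. Let $d\ge0$ be the absolute difference of two zeros, and put $d_1=d\sqrt{(1-r)/(1-r')}$ and $d_2=d\sqrt{(1-r')/(1-r)}$. By the mean value theorem, the Cauchy--Schwarz inequality applied to the power series, and \eqref{eq:crit},
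\[
\sum_s\kappa(s)d(s)^2\le\rho\,d\cdot\nabla^2\xi(\sqrt{rr'})d\le\rho\big(d_1\cdot\nabla^2\xi(r)d_1\big)^{1/2}\big(d_2\cdot\nabla^2\xi(r')d_2\big)^{1/2}\le\rho\sum_s\kappa(s)d(s)^2.
\]
Hence $d=0$.

If $\iota=0$, the zero is $q_\rho=0$. If $\iota=1$, let $a=r\wedge r'\in\cZ$. By \eqref{eq:crit}, $\nabla\xi(a)=\kappa(a-rr')$. So the increasing map $q\mapsto rr'+\rho\nabla\xi(q)/\kappa$ preserves the box $[0,a]$, and its fixed point $q_\rho$ there is the zero of $\Theta$. It is continuous and non-decreasing in $\rho$. In both cases, by compactness,
\begin{equation}\label{eq:qrho}
R(\sigma,\sigma')\approx q_\rho.
\end{equation}

\smallskip
\emph{Step 4: the Gaussian limit.} We use Stein's method with the Gaussian covariance identity, as in Chatterjee \cite{Cha}. For Lipschitz functions of the standard Gaussian variables that define $H$,
\[
{\rm Cov}(f_1,f_2)=\int_0^1\E\big[\nabla f_1(H^\rho)\cdot\nabla f_2(H)\big]\,d\rho.
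\]
Apply this, given $x$ and $x'$, with $f_1=W_j$ and $f_2=e^{i\omega\cdot W}$. The product $\nabla W_j(H^\rho)\cdot\nabla W_k(H)$ is $1-K/\sqrt N$ times the average of $\xi(R(\sigma,\sigma'))$ for the corresponding pair of systems in Step 3. By \eqref{eq:qrho} and bounded convergence, $\phi(\omega)=\E e^{i\omega\cdot W}$ satisfies
\[
\nabla\phi(\omega)=-\mathsf C\omega\,\phi(\omega)+o(1),\qquad \mathsf C_{jk}=\int_0^1\xi(q_\rho)\,d\rho,
\]
locally uniformly in $\omega$, in the double limit. Hence $W$ converges in law to $N(0,\mathsf C)$. The entries of $\mathsf C$ with $\iota=0$ vanish, which gives the independence.

It remains to compute the entries with $\iota=1$. Let $q_1=\lim_{\rho\uparrow1}q_\rho\le a$, and suppose that $d=a-q_1\ne0$. The equation $\nabla\xi(q)=\kappa(q-rr')$ holds at both ends of the segment from $q_1$ to $a$, and $d\cdot\nabla\xi$ is convex along this segment. Therefore, at an interior point $q$ of the segment,
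\[
d\cdot\nabla(\xi-\cI)(q)\le d\cdot\Big(\kappa(q-rr')-\frac{\lambda q}{1-q}\Big)=-d\cdot\frac{\kappa(r-q)(r'-q)}{1-q}<0.
\]
This gives $(\xi-\cI)(q_1)>(\xi-\cI)(a)=0$, a contradiction. So $q_1=a$. Since $q_0=rr'$ and $\rho\nabla\xi(q_\rho)=\kappa(q_\rho-rr')$, integration by parts gives
\[
\int_0^1\xi(q_\rho)\,d\rho=\xi(a)-\int_0^1\rho\nabla\xi(q_\rho)\cdot dq_\rho=\cI(a)-\frac12\sum_s\kappa(s)\big(a(s)-r(s)r'(s)\big)^2.
\]
With $b=r\vee r'$ we have $rr'=ab$ and $\kappa=\lambda/((1-a)(1-b))$, so this is \eqref{eq:cov}. \qed

\end{document}
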